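\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\title{Regularity of multi-filtered algebras\\ without re-filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'omez Torrecillas \cite{G} proved that Auslander regularity and the
Cohen--Macaulay property pass to a multi-filtered algebra $R$ from suitable
associated graded algebras $G(R)$. His proof builds a new $\N$--filtration on
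$R$ and then applies theorems of Bj\"ork and of McConnell and Stafford. We give
a direct proof that needs neither the re-filtration nor these two theorems.
Grades are compared by writing a module of grade $j$ as an $\Ext^j$, and
Gelfand--Kirillov dimensions are compared by counting words. The regularity of
the quantized enveloping algebras $U_q(C)$ follows.
\end{abstract}

\section{Regularity conditions for noetherian algebras}

We first fix the terminology, for which \cite{Bj} and \cite{KL} may be
consulted. Throughout, $\kk$ is a field, and noetherian means left and right
noetherian.

The \emph{grade} of a finitely generated left or right module $M$ over a
noetherian ring $A$ is
\[
j_A(M)=\inf\{\,i \mid \Ext^i_A(M,A)\neq0\,\}.
\]
If $M\ne0$ has finite projective dimension, its grade is finite. The ring $A$
is \emph{Auslander regular} if it has finite global dimension and
$j_A(N)\geq i$ for all such $M$, all $i$ and all submodules $N$ of
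$\Ext^i_A(M,A)$. The long exact sequence of $\Ext$ then gives
\begin{equation}\label{aus}
j_A(N)\geq i\quad\text{for every subquotient $N$ of }\Ext^i_A(M,A).
\end{equation}
A finitely generated noetherian $\kk$--algebra $A$ is \emph{Cohen--Macaulay} if
\[
j_A(M)+\GKdim M=\GKdim A
\]
for every finitely generated module $M\neq0$.

Our goal is Theorem \ref{main}, which is the main theorem of
\cite[Teorema 4.3]{G} and of its version with Lobillo \cite[Theorem 3]{GL}.
Both papers construct a basis of standard monomials and use the theory of
bounded extensions to replace the multi-filtration by an $\N$--filtration. They
then take the equality of Gelfand--Kirillov dimensions from
\cite[Theorem 1.3]{MS}, and Auslander regularity and the equality of grades from
\cite[Theorem 3.9]{Bj} and its proof. Here all these steps are replaced by
Propositions \ref{grade} and \ref{growth}, which are proved in full. The
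re-filtration theorem itself is neither used nor reproved.

We do keep the following lemma on graded Ore extensions. In the main theorem it
serves, as it does in \cite{G,GL}, only for one of the two alternatives in the
last hypothesis.

\begin{lemma}[Levasseur--Stafford {\cite[Lemma]{LS}}]\label{ore}
Let $A$ be a connected $\N$--graded noetherian $\kk$--algebra and $\sigma$ a
graded automorphism of $A$. If $A$ is Auslander regular and Cohen--Macaulay,
then so is $A[y;\sigma]$.
\end{lemma}

A \emph{quantum affine space} is the algebra given by finitely many variables
and relations saying that they commute up to prescribed nonzero scalars. The
next known fact is needed only for the application to $U_q(C)$.

\begin{proposition}\label{torus}
A quantum affine space with some variables $z_1,\dots,z_t$ inverted is
Auslander regular and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Instead of inverting $z_i$, adjoin a variable $z_i'$ with the commutation rules
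of $z_i^{-1}$. The resulting quantum affine space $A_0$ has both properties by
Lemma \ref{ore}. The elements $z_iz_i'-1$ are central. Put
$A_i=A_{i-1}/(z_iz_i'-1)$, so that $A_t$ is the given algebra. Each $A_i$ is an
iterated skew polynomial and skew Laurent extension of $\kk$, hence a noetherian
domain of finite global dimension \cite[7.5.3]{MR}. For $A_i$--modules $M$,
Rees's lemma gives
$\Ext^p_{A_i}(M,A_i)\cong\Ext^{p+1}_{A_{i-1}}(M,A_{i-1})$, so grades drop by
one. The Cohen--Macaulay identity for the $A_{i-1}$--module $A_i$ gives
$\GKdim A_i=\GKdim A_{i-1}-1$. Both properties therefore pass from $A_{i-1}$
to $A_i$.
\end{proof}

\section{Multi-filtrations on rings and modules}

An \emph{admissible order} $\preceq$ on $\N^n$ is a total order, compatible
with addition, whose least element is $0$. It is a well-order by Dickson's
lemma, and it extends uniquely to a translation invariant total order on $\Z^n$.

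\begin{definition}
A \emph{multi-filtration} on a ring $R$ is a family of additive subgroups
$F_\alpha(R)$, $\alpha\in\N^n$, increasing for an admissible order, with union
$R$, such that $1\in F_0(R)$ and
$F_\alpha(R)F_\beta(R)\subseteq F_{\alpha+\beta}(R)$.
\end{definition}

Dual modules have elements of negative degree. For modules we therefore allow
indices in $\Z^n$, while keeping induction on the degree available.

\begin{definition}
A \emph{filtration} on a left $R$--module $M$ is an increasing family of
subgroups $F_\alpha(M)$, $\alpha\in\Z^n$, with
$F_\alpha(R)F_\beta(M)\subseteq F_{\alpha+\beta}(M)$, such that every $m\neq0$
has a \emph{degree}
\[
\deg m=\min\{\alpha\mid m\in F_\alpha(M)\},
\]
and the set of these degrees is well ordered.
\end{definition}

Over a $\kk$--algebra all these subgroups are taken to be subspaces. The ring
$R$ is itself a filtered module if, for $\alpha\in\Z^n$, we let $F_\alpha(R)$
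consist of $0$ and the elements of degree $\preceq\alpha$. Put
\[
F^-_\alpha(M)=\bigcup_{\beta\prec\alpha}F_\beta(M),\qquad
G(M)=\bigoplus_\alpha F_\alpha(M)/F^-_\alpha(M).
\]
This is a graded module over the graded ring $G=G(R)$. The \emph{leading term}
$\bar m$ of $m\neq0$ is its class in degree $\deg m$. It is nonzero, so
$G(M)=0$ only if $M=0$. The filtration is \emph{good} if $G(M)$ is finitely
generated. All that we say about left modules applies to right modules as well.

The usual elementary facts remain true; compare \cite{G99,Li}. A submodule
$N\subseteq M$ is filtered by the subgroups $N\cap F_\alpha(M)$, and $M/N$ by
the images of the $F_\alpha(M)$. The degree of a nonzero coset is the least
degree of a representative. The modular law gives an exact sequence
\begin{equation}\label{exact}
0\to G(N)\to G(M)\to G(M/N)\to0.
\end{equation}
A \emph{filtered free} module is a finite sum $P=\bigoplus Re_i$ with
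$F_\alpha(P)=\bigoplus F_{\alpha-\delta_i}(R)e_i$ for some $\delta_i\in\Z^n$.
Then $G(P)$ is free on the $\bar e_i$. By \eqref{exact}, every finitely
generated module has a good filtration.

\begin{lemma}\label{res}
If $G$ is noetherian, then $R$ is noetherian, and every module $M$ with a good
filtration has a resolution $P_\bullet$ by filtered free modules and filtered
maps such that $G(P_\bullet)$ is a free resolution of $G(M)$.
\end{lemma}

\begin{proof}
Let $\bar m_1,\dots,\bar m_r$ generate $G(M)$. Cancelling leading terms and
using induction on the degree, we get
$F_\alpha(M)=\sum_iF_{\alpha-\deg m_i}(R)m_i$. So $M$ is a quotient of a
filtered free module $P_0$ and carries the quotient filtration. By
\eqref{exact}, the filtration of any submodule of $P_0$ is good. Applied to the
kernel of $P_0\to M$, this lets us iterate the construction. Applied to the
one-sided ideals of $R$, it shows that they are finitely generated.
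\end{proof}

\section{Comparison of grades and of growth}

The first lemma is the classical comparison of $\Ext$ groups over a filtered
ring (see \cite{Bj}). Its proof works unchanged for well-ordered degrees.

\begin{lemma}\label{ext}
Let $G$ be noetherian, and let $M,N$ be left modules with good filtrations.
The group $\Ext^i_R(M,N)$ has a filtration such that
\[
G\bigl(\Ext^i_R(M,N)\bigr)\quad\text{is a subquotient of}\quad
\Ext^i_G\bigl(G(M),G(N)\bigr).
\]
For $N=R$ this holds as right modules, and the filtration is good. In
particular,
\begin{equation}\label{ineq}
j_R(M)\geq j_G(G(M)).
\end{equation}
\end{lemma}

\begin{proof}
Take $P_\bullet$ as in Lemma \ref{res}, and filter the complex
$E^\bullet=\Hom_R(P_\bullet,N)$ by
\[
F_\alpha(E^i)=\{f\mid f(F_\beta(P_i))\subseteq F_{\alpha+\beta}(N)
\text{ for all }\beta\}.
\]
The differential $d$ preserves these subgroups. Evaluation on the basis of $P_i$
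identifies $E^i$ with a finite sum of shifted copies of $N$. Hence its degrees
are well ordered and $G(E^\bullet)=\Hom_G(G(P_\bullet),G(N))$.

Let $B\subseteq Z$ be the coboundaries and cocycles in $E^i$, and let
$\bar B\subseteq\bar Z$ be those in $G(E^i)$. The leading term of a cocycle is a
cocycle, and a nonzero homogeneous coboundary $G(d)(\bar f)$ is the leading term
of $d(f)$. Thus
\[
\bar B\subseteq G(B)\subseteq G(Z)\subseteq\bar Z .
\]
By \eqref{exact}, $G(Z/B)=G(Z)/G(B)$, which is a subquotient of $\bar Z/\bar B$.
For $N=R$, all these are finitely generated right $G$--modules.
\end{proof}

For multi-filtrations, the bound on the global dimension in the next
proposition goes back to \cite{GL00}. Auslander regularity is lifted for
connected graded algebras in \cite[Theorem 2.11]{SZL}, and further lifting
results for both of our properties appear in \cite[\S7]{ZSL}. What matters here
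is the last assertion. We need equality in \eqref{ineq} for just one filtration,
and the transpose construction of Auslander and Bridger \cite{AB} supplies one
without any spectral sequence.

\begin{proposition}\label{grade}
If $G$ is Auslander regular, then so is $R$. Moreover, every finitely generated
$R$--module $M\neq0$ has a good filtration with $j_G(G(M))=j_R(M)$.
\end{proposition}

\begin{proof}
Let $g$ be the global dimension of $G$. By Lemma \ref{ext},
$\Ext^{g+1}_R(M,N)=0$ for all finitely generated $M$ and $N$. So the noetherian
ring $R$ has global dimension at most $g$. If $N$ is a submodule of
$\Ext^i_R(M,R)$, with the induced filtration, then $G(N)$ is a subquotient of
$\Ext^i_G(G(M),G)$. By \eqref{ineq} and \eqref{aus},
$j_R(N)\geq j_G(G(N))\geq i$. Thus $R$ is Auslander regular.

Put $j=j_R(M)$. By \eqref{ineq}, it is enough to find a good filtration with
$j_G(G(M))\geq j$, and we may assume $j\geq1$. Take a resolution $P_\bullet$ of
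$M$ by finitely generated free modules, and write $P^*=\Hom_R(P,R)$. Since
$\Ext^i_R(M,R)=0$ for $i<j$, the sequence
\[
0\to P_0^*\to P_1^*\to\dots\to P_j^*\to D\to0,
\qquad D=\coker(P_{j-1}^*\to P_j^*),
\]
is a free resolution of $D$. Dualizing it gives
\[
\Ext^j_R(D,R)\cong\coker(P_1\to P_0)=M.
\]
Give $D$ a good filtration. Lemma \ref{ext} then provides a good filtration on
$M$ for which $G(M)$ is a subquotient of $\Ext^j_G(G(D),G)$, and \eqref{aus}
gives $j_G(G(M))\geq j$.
\end{proof}

We turn to growth. The idea of choosing weights adapted to finitely many
relations comes from Gr\"obner basis theory \cite{MoR}, and it also underlies
\cite{MS,BGL,G}. We use the weights only to count words. They exist by Gordan's
theorem \cite[\S7.8]{Sch}: \emph{if $\Delta\subseteq\Z^n$ is finite and no
nonempty sum of elements of $\Delta$, repetitions allowed, is zero, then some
$\w\in\Z^n$ satisfies $\langle\w,\delta\rangle>0$ for all $\delta\in\Delta$.}
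This applies whenever all elements of $\Delta$ are $\succ0$.

\begin{proposition}\label{growth}
Let $R$ be a multi-filtered $\kk$--algebra with $F_0(R)=\kk$ and with $G$
finitely generated and noetherian. Then $R$ is finitely generated, and
$\GKdim_RM=\GKdim_GG(M)$ for every module $M$ with a good filtration.
\end{proposition}

\begin{proof}
Choose $x_1,\dots,x_p\in R$ of nonzero degree whose leading terms generate $G$,
and $m_1,\dots,m_r\in M$ whose leading terms generate $G(M)$. Consider the free
algebra and free module
\[
T=\kk\langle X_1,\dots,X_p\rangle,\qquad L=Te_1\oplus\dots\oplus Te_r,
\]
graded by $\deg X_i=\deg x_i$ and $\deg e_j=\deg m_j$. Their \emph{words} of
length $\ell$ are the monomials $X_{i_1}\cdots X_{i_\ell}$ and
$X_{i_1}\cdots X_{i_\ell}e_j$. The degrees of words form a well-ordered set.
Write $\pi$ for the evaluation maps $T\to R$ and $L\to M$ at the $x_i,m_j$, and
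$\bar\pi$ for the evaluation maps $T\to G$ and $L\to G(M)$ at the
$\bar x_i,\bar m_j$. If $f$ is homogeneous of degree $\alpha$, then
$\bar\pi(f)$ is the class of $\pi(f)$ in $F_\alpha/F^-_\alpha$. Since $\bar\pi$
is onto, induction on $\alpha$ shows that every element of $R$ or $M$ of degree
$\alpha$ is the image of a combination of words of degree $\preceq\alpha$. In
particular, $\pi$ is onto.

\emph{Relations.} We recall the standard argument that $G$ and $G(M)$ are
finitely presented. Let $I\subseteq T_+=\bigoplus TX_i$ and $J\subseteq L$ be
the kernels of $\bar\pi$. The left $G$--modules
$I/IT_+\subseteq T_+/IT_+\cong G^p$ and $J/IL\subseteq L/IL\cong G^r$ are
finitely generated. So $I=TS+IT_+$ and $J=TS'+IL$ for finite sets $S\subseteq I$
and $S'\subseteq J$ of nonzero homogeneous elements. Induction on the degree
gives $I=TST$, whence
\begin{equation}\label{relations}
J=TS'+TSL .
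\end{equation}

\emph{Weights.} For $\rho\in S\cup S'$ we have $\bar\pi(\rho)=0$. Hence
$\pi(\rho)=\pi(\rho')$ for a combination $\rho'$ of words of degree
$\prec\deg\rho$. Apply Gordan's theorem to the finite set formed by the
$\deg X_i$ and the differences $\deg\rho-\deg u$, where $u$ is a word occurring
in $\rho'$. With the resulting $\w$, call $\langle\w,\deg f\rangle$ the
\emph{weight} of a homogeneous element $f$. Each $X_i$ has positive weight, and
the words of $\rho'$ have both smaller degree and smaller weight than $\rho$.

Let $L_c$ be the span of the words of $L$ of weight at most $c$. For some
constant $b$, every word of length $\ell$ has weight between $\ell-b$ and
$b\ell+b$. So $L_c$ is finite-dimensional, and weight may be used in place of
length to measure growth:
\[
\GKdim M=\limsup_{c\to\infty}\,\log_c\dim\pi(L_c),\qquad
\GKdim G(M)=\limsup_{c\to\infty}\,\log_c\dim\bar\pi(L_c).
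\]

\emph{Counting.} A finite-dimensional subspace of $M$ has the same dimension as
the span of its leading terms. It therefore suffices to show that
$\bar\pi(L_c)$ is the span of the leading terms of $\pi(L_c)$. If $u\in L_c$ is
a word, then $\bar\pi(u)$ is either zero or the leading term of $\pi(u)$. This
gives one inclusion.

Conversely, let $0\neq m\in\pi(L_c)$. Choose $f\in L_c$ with $\pi(f)=m$ so that
its top homogeneous component $f_\alpha$ has the least possible degree $\alpha$.
Suppose that $\bar\pi(f_\alpha)=0$. By \eqref{relations}, $f_\alpha$ is a linear
combination of products $u\rho$ with $\rho\in S'$ and $u\rho v$ with
$\rho\in S$, where $u,v$ are words and every product has degree $\alpha$.
Replace each $\rho$ by $\rho'$. This does not change the image under $\pi$, and
it turns $f_\alpha$ into a combination of words of degree $\prec\alpha$ and of
weight less than $\langle\w,\alpha\rangle\leq c$. That contradicts the choice of
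$f$. Hence $\bar\pi(f_\alpha)\neq0$, and
$\bar m=\bar\pi(f_\alpha)\in\bar\pi(L_c)$.
\end{proof}

\section{A lifting theorem and the regularity of quantum groups}

It remains to allow $F_0(R)\neq\kk$. As in \cite{MS}, we take an associated
graded algebra twice. For multi-filtrations this only adds one coordinate to the
degree.

\begin{theorem}\label{lift}
Let $R$ be a multi-filtered $\kk$--algebra. Suppose that $G=G(R)$ is generated
by a finite-dimensional graded subspace $V\ni1$ such that
\[
H=\bigoplus_{\ell\geq0}V^\ell/V^{\ell-1}
\qquad(V^0=\kk,\quad V^\ell=0\text{ for }\ell<0)
\]
is noetherian. If $G$ or $H$ is Auslander regular and Cohen--Macaulay, then so
is $R$.
\end{theorem}

\begin{proof}
Let $M$ have a good filtration, and let $U$ be a finite-dimensional graded
subspace generating $G(M)$. For $M=R$ take $U=\kk$. Order $\Z^n\times\Z$
lexicographically, comparing the $\Z^n$--components first, and put
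\[
F'_{(\alpha,\ell)}(M)=\{m\in F_\alpha(M)\mid m+F^-_\alpha(M)\in V^\ell U\}.
\]
This is a multi-filtration on $R$, indexed by $\N^{n+1}$, with $F'_0(R)=\kk$,
and a compatible filtration on $M$. Because the subspaces $V^\ell U$ are graded,
the associated graded objects are
\[
G'(R)=H,\qquad G'(M)=\bigoplus_{\ell\geq0}V^\ell U/V^{\ell-1}U .
\]
The $H$--module $G'(M)$ is generated by $U$. Its growth function for the
generators $V/\kk$ of $H$ is $\ell\mapsto\dim V^\ell U$, the same as that of
$G(M)$. Proposition \ref{growth}, applied to $F'$, now gives
\begin{equation}\label{gk}
\GKdim_RM=\GKdim_HG'(M)=\GKdim_GG(M).
\end{equation}
In particular, $\GKdim R=\GKdim G$.

Suppose that $G$ is Auslander regular and Cohen--Macaulay. By Proposition
\ref{grade}, $R$ is Auslander regular, and each finitely generated $M\neq0$ has
a good filtration with $j_R(M)=j_G(G(M))$. For that filtration, \eqref{gk} yields
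\[
j_R(M)+\GKdim M=j_G(G(M))+\GKdim G(M)=\GKdim G=\GKdim R.
\]
If instead $H$ has the two properties, argue in the same way with $F'$ and $H$
in place of $F$ and $G$, using Proposition \ref{growth} in place of \eqref{gk}.
\end{proof}

\begin{theorem}[{\cite[Teorema 4.3]{G}, \cite[Theorem 3]{GL}}]\label{main}
Let $R$ be a multi-filtered $\kk$--algebra, let $\Lambda=F_0(R)$, and suppose
that
\[
G(R)=\Lambda[y_1;\sigma_1]\cdots[y_s;\sigma_s],
\]
where the $y_i$ are homogeneous and $y_jy_i=q_{ji}y_iy_j$ for $i<j$. Assume that:
\begin{enumerate}
\item the scalars $q_{ji}$ lie in $\kk^\times$, and each $\sigma_i$ restricts to
an automorphism of $\Lambda$;
\item $\Lambda$ has generators $z_1,\dots,z_t$ whose standard filtration
$\Lambda_\ell=(\kk+\sum_i\kk z_i)^\ell$ has a noetherian associated graded
algebra $\gr\Lambda$;
\item $\sigma_i(\Lambda_1)\subseteq\Lambda_1$ for all $i$;
\item $\gr\Lambda$ or $G(R)$ is Auslander regular and Cohen--Macaulay.
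\end{enumerate}
Then $R$ is Auslander regular and Cohen--Macaulay.
\end{theorem}

\begin{proof}
Take $V=\Lambda_1+\sum_i\kk y_i$, a graded subspace generating $G(R)$. Since
$\Lambda_1$ is finite-dimensional, $\sigma_i(\Lambda_1)=\Lambda_1$. So
$\sigma_i$ induces a graded automorphism of $\gr\Lambda$, and
$y_i\Lambda_1=\Lambda_1y_i$. As the $y_i$ commute up to nonzero scalars,
\[
V^\ell=\bigoplus_{\gamma_1+\dots+\gamma_s\leq\ell}
\Lambda_{\ell-\gamma_1-\dots-\gamma_s}\,y_1^{\gamma_1}\cdots y_s^{\gamma_s}.
\]
Therefore $H=(\gr\Lambda)[y_1;\bar\sigma_1]\cdots[y_s;\bar\sigma_s]$, where the
graded automorphism $\bar\sigma_j$ is induced by $\sigma_j$ on $\gr\Lambda$ and
sends $y_i$ to $q_{ji}y_i$ for $i<j$. By the Hilbert basis theorem for Ore
extensions, $H$ is noetherian. If $\gr\Lambda$ is Auslander regular and
Cohen--Macaulay, then so is $H$, by Lemma \ref{ore}. Under either alternative in
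(4), Theorem \ref{lift} applies.
\end{proof}

The statements in \cite{G,GL} also assume that $\Lambda$ is left noetherian,
that each $F_\alpha(R)$ is a finitely generated left $\Lambda$--module, and that
$\gr\Lambda$ is finitely presented. The proof above does not need these as
hypotheses. We close with the application given in those papers.

\begin{theorem}
For a Cartan matrix $C$ of finite type, the $\mathbb{C}(q)$--algebra $U_q(C)$ is
Auslander regular and Cohen--Macaulay.
\end{theorem}

\begin{proof}
De Concini and Procesi \cite[Proposition 10.1]{DP} construct a multi-filtration
on $U_q(C)$ for which $G$ is a quantum affine space on homogeneous variables
$z_1,\dots,z_t,y_1,\dots,y_s$, with the $z_i$ inverted. By Proposition
\ref{torus}, $G$ is Auslander regular and Cohen--Macaulay. Let $V$ be spanned by
$1$, the $z_i^{\pm1}$ and the $y_j$. Then $H$ is a quotient of a quantum affine
space, so it is noetherian, and Theorem \ref{lift} applies.
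\end{proof}

\end{document}
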